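# Playing (Almost-)Optimally in Concurrent Parity and ω-Regular Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which local interactions (game forms) allow the first player of a finite concurrent stochastic game to play without memory. Bordais, Bouyer and Le Roux answered this question for Büchi and co-Büchi objectives. For parity objectives, they later gave a condition under which both players have positional optimal strategies.

We give the exact answer for one player and every parity objective, both for optimal and for almost-optimal strategies. It holds state by state: the player can be positional at every state whose game form is well-behaved, whatever the other states are. For every ω-regular objective, we deduce the exact class of game forms that guarantee finite-memory (almost-)optimal strategies.

The principle behind these results is that game forms which are safe in isolation are safe together. For mean-payoff games, we prove that it still holds for optimal strategies and fails for almost-optimal ones.

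## 1 Introduction

**Stochastic concurrent games.** In a concurrent game, Players A and B move a token on a finite graph. Each state carries a table, called a game form. Player A picks a row and Player B picks a column, simultaneously and possibly at random. The selected cell determines the distribution of the next state. Our running example is

$$H(x,y,z)=\begin{pmatrix}x&y\\ y&z\end{pmatrix}.$$

Suppose that $x$ returns to the current state, $y$ returns to it through a target, and $z$ ends the game with a loss for Player A. She wants to visit the target infinitely often.

**Values and (almost-)optimal strategies.** This game has value 1, but every finite-memory strategy of Player A has value 0 [9]. In turn-based parity games, by contrast, positional optimal strategies exist. The difficulty therefore lies in the tables, and one would like to know which tables are harmless.

Bordais, Bouyer and Le Roux studied this question for reachability [3], then for Büchi and co-Büchi objectives [4]. They identified three classes of game forms, called RM, aBM and coBM. Each is the largest class that guarantees a certain kind of positional strategy.

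The closest work to ours is their extension to parity objectives [6]. Its main result says that both players have positional optimal strategies if every game form is safe for *both* players in games with one non-trivial state. That statement concerns exact optimality only. The general one-player theorems of [4] are not special cases of it.

**The contributions of this work.**

1. Whether the value of a state reaches a given threshold depends on the rest of a parity game only through a one-state environment. This environment does not depend on the game form at that state (Theorem 3).
2. For every parity objective, we characterize the game forms that guarantee positional optimal strategies for Player A, and those that guarantee positional almost-optimal strategies (Theorem 5). Nothing is assumed about Player B, nor about the states where Player A is allowed to keep memory. This contains the transfer theorems of [3, 4, 6].
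3. We determine all inclusions between the resulting classes and show that membership is decidable (Proposition 6).
4. We find the exact classes for every ω-regular objective, with finite memory. For Rabin objectives, positional strategies suffice (Theorem 7).
5. For mean-payoff games, the transfer holds for optimal strategies and fails for almost-optimal ones (Theorem 8).

## 2 Game Forms

A *game form* $F$ consists of finite non-empty sets of rows, columns and outcomes, together with a distribution $\varrho(a,b)$ over the outcome set $O$ for each row $a$ and column $b$. As in [6], cells may thus be lotteries; in [4] they are single outcomes. A game form with one cell is *trivial*, and we identify it with its lottery.

For $v\in\mathbb R^O$, let $\mathrm{val}_F(v)$ be the value of the matrix game with entries $\sum_o\varrho(a,b)(o)\,v(o)$, where the row player maximizes. The map $\mathrm{val}_F$ is monotone and commutes with adding a constant.

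A *GF-strategy* $\sigma$ is a distribution over rows. *Freezing* $F$ at $\sigma$ gives the one-row game form $F^\sigma$ with cells $\varrho(\sigma,b)=\sum_a\sigma(a)\varrho(a,b)$.

## 3 Concurrent Stochastic Games

An *arena* has finitely many states. A *stopping* state ends the game with a prescribed payoff. Every other state $q$ carries a game form $F_q$, and each outcome of $F_q$ carries a distribution over the next state.

A strategy maps each finite sequence of states to a distribution over the player's current actions. It is *positional* if it depends only on the last state, and *finite-memory* if it is computed by a finite automaton reading the states.

Every bounded Borel payoff on plays yields a game with a value [14]. We write $\chi_G(s)$ for the value of $G$ from $s$. A strategy of Player A is *optimal* if it guarantees $\chi_G(s)$ from every state $s$, and *$\varepsilon$-optimal* if it guarantees $\chi_G(s)-\varepsilon$. We use two standard facts.

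- **(F1)** The value is monotone in the payoff. It commutes with adding a constant and with multiplying by a non-negative constant.
- **(F2)** Take a set of histories, none a prefix of another. Stopping the game after these histories, with the value of the remaining game as payoff, does not change the value. (Each player can switch to an $\varepsilon$-optimal strategy at that point.)

In a *parity game*, stopping payoffs lie in $[0,1]$ and each non-stopping state $q$ has a color $\mathrm{col}(q)\in\mathbb N$. An infinite play pays 1 if the largest color seen infinitely often is even, and 0 otherwise. We write $\mathrm{Even}(d)$ and $\mathrm{Odd}(d)$ for the least even and the least odd integer that is at least $d$.

**Lemma 1** (see also [5]). *In a game with a parity or Rabin objective, for every finite-memory strategy of Player A there is a positional strategy that guarantees at least as much from every state.*

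*Proof.* The given strategy uses finitely many GF-strategies. Consider the finite turn-based stochastic game in which Player A announces one of them and Player B then picks a column. Intermediate states repeat the color of the current state. The given strategy has the same guarantee in this game. In finite turn-based stochastic games, the Rabin player has a pure positional optimal strategy [7]. Such a strategy defines the required positional strategy. ∎

## 4 Reducing a Parity Game to a Local Environment

The following definition is a variant of the environments of [4, 6].

**Definition 2.** An *environment* $E$ on $O$ declares each outcome to be either an *exit* with a value in $[0,1]$ or a *loop* with a color. The *local game* of $(F,E)$ starts at a state $q_0$ of color 0 that carries $F$. An exit leads to a stopping state with its value. A loop leads to a trivial state with its color, and then back to $q_0$. We write $\chi(F,E)$ for the value of $q_0$.

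Giving $q_0$ any color not exceeding the loop colors leaves the payoff unchanged.

Fix a non-stopping state $q$ of a game $G$. For a game form $F$ with the same outcomes as $F_q$, let $G[F]$ be $G$ with $F_q$ replaced by $F$.

**Theorem 3** (Proof in Appendix A). *Let $G$ be a parity game with colors at most $D$, and let $q$ have color $c$.*

*(a) If $D$ is even and $u\in(0,1]$, there is an environment $E$ with loop colors in $[c,D-1]$ such that, for every $F$,*
$$\chi_{G[F]}(q)\ge u\iff\chi(F,E)\ge u.$$

*(b) If $D$ is odd and $u\in[0,1)$, there is an environment $E$ with loop colors in $[c,D-1]$ such that, for every $F$,*
$$\chi_{G[F]}(q)> u\iff\chi(F,E)> u.$$

The proof starts from the description of values as nested fixed points [10], in the scalar, non-expansive form used in [13]. Comparing such a fixed point with $u$ amounts to solving one matrix game whose entries are perturbed at widely separated scales, one scale per color. We show that only the leading scale of each outcome matters, and this scale becomes the color of the outcome in $E$.

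## 5 Playing (Almost-)Optimally with Positional Strategies in Parity Games

### 5.1 Game forms ensuring positional (almost-)optimal strategies

**Definition 4.** Let $n\in\mathbb N$ and consider environments $E$ with loop colors in $[D-n,D-1]$, where $D\ge n$.

- $F\in\mathsf{PM}_n$ (*positionally maximizable*) if, for $D$ even and every such $E$, some $\sigma$ satisfies $\chi(F^\sigma,E)=\chi(F,E)$.
- $F\in\mathsf{aPM}_n$ (*almost positionally maximizable*) if, for $D$ odd and every such $E$, we have $\sup_\sigma\chi(F^\sigma,E)=\chi(F,E)$.

Adding 2 to all colors changes nothing, so only the parity of $D$ matters. Both families decrease with $n$. The first is a reformulation of a notion from [6].

For a non-stopping state $q$, let $d(q)$ be the largest color among the non-stopping states with the same value as $q$. Restricting attention to states of equal value follows [6, 8]. One may replace $d(q)$ below by any upper bound, such as the largest color of the game.

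**Theorem 5** (Proof in Appendix B). *Let $G$ be a parity game and $S$ a set of non-stopping states.*

1. *If $F_q\in\mathsf{PM}_{\mathrm{Even}(d(q))-\mathrm{col}(q)}$ for all $q\in S$, then the game forms at the states of $S$ can be frozen without changing any value.*
2. *If $F_q\in\mathsf{aPM}_{\mathrm{Odd}(d(q))-\mathrm{col}(q)}$ for all $q\in S$, then for every $\varepsilon>0$ they can be frozen so that no value drops by more than $\varepsilon$.*

*In particular, if $S$ contains all non-stopping states, Player A has a positional optimal strategy in case 1, and positional $\varepsilon$-optimal strategies in case 2.*

*Conversely, let $c\le d$ and $F\notin\mathsf{PM}_{\mathrm{Even}(d)-c}$ (resp. $F\notin\mathsf{aPM}_{\mathrm{Odd}(d)-c}$). Then there is a game with colors in $[c,d]$, whose only non-trivial state has color $c$ and carries $F$, in which Player A has no positional optimal strategy (resp. no positional $\varepsilon$-optimal strategy, for some $\varepsilon>0$).*

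Applying item 1 to each player gives the transfer theorem of [6]. Büchi games use the colors $\{1,2\}$, and co-Büchi games use $\{0,1\}$. The characterizations in [3, 4] are exact, as is ours. Hence, among game forms without lotteries,

$$\mathsf{PM}_1=\mathrm{RM},\qquad \mathsf{PM}_2=\mathrm{coBM},\qquad\mathsf{aPM}_2=\mathrm{aBM}.$$

### 5.2 Comparing the classes

**Proposition 6** (Proof in Appendix C).

1. *Every game form is in $\mathsf{PM}_0$, and $\mathsf{PM}_n\subseteq\mathsf{aPM}_{n+1}$ for all $n$.*
2. *For every $n\ge1$, some game form is in $\mathsf{PM}_{n-1}$ but not in $\mathsf{aPM}_{n+1}$.*
3. *Some game form is in every $\mathsf{aPM}_n$ but not in $\mathsf{PM}_1$.*
4. *For game forms with rational lotteries, membership in $\mathsf{PM}_n$, $\mathsf{aPM}_n$, $\bigcap_n\mathsf{PM}_n$ and $\bigcap_n\mathsf{aPM}_n$ is decidable.*

Both hierarchies are therefore strict, apart from $\mathsf{aPM}_0=\mathsf{aPM}_1$. Strictness and decidability were known for the two-player classes of [6].

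By item 1, Theorem 5(2) requires nothing of a state whose color is at least $\mathrm{Odd}(d(q))-1$. This extends the existence of positional $\varepsilon$-optimal strategies in reachability games [11] and co-Büchi games [8].

## 6 Playing (Almost-)Optimally in ω-Regular Games

Let $W\subseteq\Sigma^\omega$ be ω-regular. A *$W$-game* is an arena without stopping states, labeled by letters of $\Sigma$. Player A receives 1 if the sequence of labels is in $W$, and 0 otherwise. Automata below are complete deterministic parity automata with colors on states.

Let $n(W)$ be the least $n$ such that $W$ is recognized by an automaton with colors in $[D-n,D]$ for some even $D$. As an exception, put $n(W)=0$ if $W$ is topologically closed, that is, a safety objective. Define $m(W)$ in the same way with $D$ odd, and with no exception.

**Theorem 7** (Proof in Appendix D). *If all game forms of a $W$-game are in $\mathsf{PM}_{n(W)}$, Player A has a finite-memory optimal strategy. If they are all in $\mathsf{aPM}_{m(W)}$, she has finite-memory $\varepsilon$-optimal strategies for all $\varepsilon>0$. If $W$ is a Rabin objective, these strategies can be chosen positional.*

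*Conversely, if $F$ is outside the relevant class, the finite-memory conclusion fails in some $W$-game whose only non-trivial state carries $F$.*

## 7 Playing (Almost-)Optimally in Mean-Payoff Games

It is natural to ask whether the transfer holds for all prefix-independent payoffs. In a *mean-payoff game*, each non-stopping state $s$ has a real reward $r(s)$, stopping payoffs are real, and an infinite play pays the lower limit of the average reward.

Call $F$ *safe in isolation* if Player A has a positional optimal strategy in every mean-payoff game whose only non-trivial state carries $F$. Define *almost-safe in isolation* in the same way, with positional $\varepsilon$-optimal strategies for all $\varepsilon>0$.

**Theorem 8** (Proof in Appendix E).

1. *In a mean-payoff game, suppose that every game form with more than one row is safe in isolation. Then Player A has a positional optimal strategy.*
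2. *Every game form with at most three outcomes, in particular $H$, is almost-safe in isolation. However, there is a game with two non-stopping states, both carrying $H$, in which some state has value at least $1/2$ while every positional strategy guarantees only 0.*

The two-state game is known; see [18, Section 4.2]. What is new in item 2 is that its game forms are almost-safe in isolation.

## 8 Conclusion

The table lists the exact conditions on game forms. In its first three rows they concern non-target states.

| Objective | Optimal | $\varepsilon$-optimal |
|---|---|---|
| Reachability, positional | $\mathsf{PM}_1$ | all |
| Büchi, positional | $\mathsf{PM}_1$ | $\mathsf{aPM}_2$ |
| Co-Büchi, positional | $\mathsf{PM}_2$ | all |
| Parity, positional, color $c$, largest color $d$ | $\mathsf{PM}_{\mathrm{Even}(d)-c}$ | $\mathsf{aPM}_{\mathrm{Odd}(d)-c}$ |
| ω-regular $W$, finite memory (positional if Rabin) | $\mathsf{PM}_{n(W)}$ | $\mathsf{aPM}_{m(W)}$ |

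We leave open the complexity of membership in these classes. We also do not know which sets of game forms guarantee positional almost-optimal strategies for mean payoff. By Theorem 8, testing them in isolation is not enough.

# Technical appendix

## A Proof of Theorem 3

### A.1 Stopping the game at one state

Let $G$ be a parity or mean-payoff game with a distinguished state $q$. Let $y+\phi_s(y)$ be the value of $s$ when $q$ is made stopping with payoff $y$. For an outcome $o$ of $F_q$, let $\phi_o$ be the average of the $\phi_s$ under the distribution of $o$. These functions are non-increasing and 1-Lipschitz. By (F2),

$$\chi_{G[F]}(s)=y+\phi_s(y)\qquad\text{for } y=\chi_{G[F]}(q).\tag{1}$$

**Lemma 9.** *Let $M>0$ and suppose that all payoffs are within distance $M$ of $u$. If $\phi$ is one of the $\phi_s$ or $\phi_o$, and $0\le t\le M$, then*
$$\phi(u-t)\ge\phi(u)+\frac tM\,|\phi(u)|.$$

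*Proof.* Let $X$ be the payoff of $G$. Then $\phi_s(y)$ is the value of the payoff $Z_y$ that equals $X-y$ on plays avoiding $q$, and 0 on the other plays. For both signs, $Z_{u-t}\ge(1\pm t/M)Z_u$. By (F1), $\phi_s(u-t)\ge(1\pm t/M)\phi_s(u)$. These two inequalities are preserved by averaging. ∎

### A.2 Comparing the value with a threshold

Fix $G,q,c,D,u$ as in Theorem 3(a). An *excursion* is the part of a play from one visit to $q$ to the next. Cutting plays at the visits to one state is a classical device; see for instance [12]. The *color* of an excursion is the largest color on it, which lies in $[c,D]$.

For $x=(x_c,\dots,x_D)$, let $g_o(x)$ be the value of the following game. An excursion has just begun with outcome $o$. If it is completed with color $k$, the game stops with payoff $x_k$. If $q$ is never visited again, the usual payoff applies. The function $g_o$ does not depend on $F_q$, is monotone, and is 1-Lipschitz for the supremum norm.

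Given positive numbers $\delta_D,\dots,\delta_{c+1}$, put
$$x_D=u,\qquad x_{k-1}=x_k-(-1)^k\delta_k\quad(c<k\le D),$$
$$\Delta_o^k=g_o(x_k,\dots,x_k,x_{k+1},\dots,x_D)-x_k\quad(c\le k\le D).$$

A statement holds *eventually* if
$$\exists\eta_D>0\ \forall\delta_D\in(0,\eta_D)\ \cdots\ \exists\eta_{c+1}>0\ \forall\delta_{c+1}\in(0,\eta_{c+1})$$
it is true. Finitely many statements that hold eventually also hold eventually together. Eventually all $x_k$ lie in $[0,1]$.

Write $\rhd_k$ for $\ge$ if $k$ is even, and for $>$ if $k$ is odd.

**Lemma 10.** *For every $F$, the following equivalence holds eventually:*
$$\chi_{G[F]}(q)\ge u\iff\mathrm{val}_F(\Delta^c)\rhd_c0.$$

*Proof.* For $c-1\le k\le D$, let $\Gamma_k(x_{>k})$ be $G[F]$ started at $q$ and stopped, with payoff $x_j$, as soon as an excursion of some color $j>k$ is completed. Let $V_k(x_{>k})$ be its value. Then $V_D=\chi_{G[F]}(q)$, and $V_{c-1}(x)=\mathrm{val}_F((g_o(x))_o)$ by (F2).

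We claim that, for $c\le k\le D$ and $y\in[0,1]$,
$$V_k(x_{>k})\rhd_k y\iff V_{k-1}(y,x_{>k})\rhd_k y.\tag{2}$$

Write $V=V_k(x_{>k})$ and $h(y)=V_{k-1}(y,x_{>k})$. Call the completion of an excursion of color exactly $k$ a *renewal*. After a renewal, the remaining game is again $\Gamma_k(x_{>k})$. Hence $h(V)=V$ by (F2). Moreover $h(y)-y$ is non-increasing by (F1).

Let $k$ be even. If $V\ge y$, then $h(y)-y\ge h(V)-V=0$.

Conversely, assume $h(y)\ge y$. Between renewals $i-1$ and $i$ (the start counts as renewal 0), let Player A follow an $\varepsilon2^{-i}$-optimal strategy of $\Gamma_{k-1}(y,x_{>k})$. Let $X$ be the payoff of $\Gamma_k(x_{>k})$. Put $X_i=y$ if renewal $i$ occurs, and $X_i=X$ otherwise. Against any strategy of Player B, we have $X_0=y$ and $\mathbb E X_i\ge\mathbb E X_{i-1}-\varepsilon2^{-i}$.

If there are infinitely many renewals, the largest color seen infinitely often is $k$, so $X=1\ge y$. Thus $X\ge\lim_iX_i$ on every play. Bounded convergence gives $\mathbb EX\ge y-\varepsilon$, so $V\ge y$.

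For odd $k$, the same argument for Player B gives $V\le y\iff h(y)\le y$. This proves (2).

Now let $P_k$ be the statement $V_{k-1}(x_k,\dots,x_D)\rhd_kx_k$. By (2), $P_D$ is equivalent to $\chi_{G[F]}(q)\ge u$.

For $k>c$, the number $V'=V_{k-1}(x_k,\dots,x_D)$ does not depend on $\delta_k$, and by (2) the statement $P_{k-1}$ is equivalent to $V'\rhd_{k-1}x_{k-1}$.

- For even $k$, we compare $V'\ge x_k$ with $V'>x_k-\delta_k$.
- For odd $k$, we compare $V'>x_k$ with $V'\ge x_k+\delta_k$.

In both cases $P_k$ and $P_{k-1}$ are equivalent for all sufficiently small $\delta_k$. So eventually $P_D$ is equivalent to $P_c$, which reads $\mathrm{val}_F(\Delta^c)\rhd_c0$. ∎

### A.3 The profile of an outcome

Put $\alpha_o=g_o(u,\dots,u)$. For $c<k\le D$, put
$$e_{o,k}=(-1)^k(\Delta_o^{k-1}-\Delta_o^k).$$
This number depends only on $\delta_D,\dots,\delta_k$. Since $g_o$ is monotone and 1-Lipschitz,
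$$0\le e_{o,k}\le\delta_k,\qquad\Delta_o^c=\alpha_o-u+\sum_{k=c+1}^D(-1)^ke_{o,k}.\tag{3}$$

The *rank* $\rho_o$ is the largest $k$ for which the statement "$e_{o,k}=0$ eventually" fails. If there is no such $k$, put $\rho_o=c$. The *profile* of $(G,q)$ is $(\alpha_o,\rho_o)_{o\in O}$.

**Lemma 11.** *If $\rho_o<D$, then $\alpha_o=u$. If $\rho_o>c$, then eventually $e_{o,\rho_o}>0$.*

*Proof.* There is nothing to prove if $D=c$, so let $D>c$. Suppose $\alpha_o\ne u$, that is, $\phi_o(u)\neq0$. By monotonicity and Lemma 9, eventually
$$\Delta_o^{D-1}\ge\phi_o(u-\delta_D)>\phi_o(u)=\Delta_o^D.$$
So $\rho_o=D$ and eventually $e_{o,D}>0$.

Suppose now that $\alpha_o=u$ and $k=\rho_o>c$. Eventually $\Delta_o^{k-1}=(-1)^ke_{o,k}$. Apply Lemma 10 to the game in which $q$ is recolored $k-1$, with the trivial game form $o$. In that game the vector of Lemma 10 is $\Delta^{k-1}$. Therefore $\Delta_o^{k-1}\rhd_{k-1}0$ is eventually true or eventually false.

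This inequality says $e_{o,k}>0$ if $k$ is even, and $e_{o,k}=0$ if $k$ is odd. So $e_{o,k}$ is eventually positive or eventually zero. The definition of the rank excludes the second case. ∎

**Lemma 12.** *Let $(G,q)$ and $(G',q')$ have the same $O$, $c$, $D$, and the same profile at $u$. Then, for every $F$,*
$$\chi_{G[F]}(q)\ge u\iff\chi_{G'[F]}(q')\ge u.$$

*Proof.* Use primes for the quantities attached to $G'$. We choose the numbers $\delta_k$ and $\delta'_k$ one at a time, for $k=D,D-1,\dots,c+1$. For even $k$, choose $\delta'_k$ before $\delta_k$. For odd $k$, choose $\delta_k$ before $\delta'_k$. Each number is taken so small that:

- the eventual statements of Lemmas 10 and 11, and the vanishing of the terms above each rank, hold in its own game;
- it is at most $1/(2(D-c))$ times every positive $e_{o,j}$ or $e'_{o,j}$ already determined.

By (3),
$$\Delta'^{\,c}_o-\Delta^c_o=\sum_{k=c+1}^{\rho_o}(-1)^k(e'_{o,k}-e_{o,k}).$$
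If $\rho_o=c$, this is zero. Otherwise, the first term to be determined is $+e'_{o,\rho_o}$ for even $\rho_o$, and $+e_{o,\rho_o}$ for odd $\rho_o$. It is positive. Each of the fewer than $2(D-c)$ other terms is bounded in absolute value by a number chosen later. So the sum is positive.

Thus $\Delta^c\le\Delta'^{\,c}$. Monotonicity of $\mathrm{val}_F$ and Lemma 10 give the implication from left to right. The converse follows by symmetry. ∎

### A.4 End of the proof

For (a), declare $o$ an exit of value $\alpha_o$ if $\rho_o=D$, and a loop of color $\rho_o$ otherwise. Consider the local game of this environment, with $q_0$ colored $c$.

For an exit, its function $g_o$ is the constant $\alpha_o$, so the profile is $(\alpha_o,D)$. For a loop of color $j$, it is $g_o(x)=x_j$, so the profile is $(u,j)$. By Lemma 11, the local game has the same profile as $(G,q)$. Lemma 12 proves (a).

For (b), exchange the players, add 1 to all colors, and replace each stopping payoff $t$ by $1-t$. Every value $\chi$ becomes $1-\chi$. Apply (a) with the bound $D+1$ and the threshold $1-u$, negate both sides, and undo the transformation on the environment. ∎

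## B Proof of Theorem 5

We first freeze a single state $q\in S$. Put $F=F_q$ and $u=\chi_G(q)$. Freezing cannot increase a value. If $u=0$, then by (1) every $\sigma$ preserves all values. Assume $u>0$.

Let $\tilde G$ be $G$ with every state of value different from $u$ made stopping, with its value as payoff. Then $\chi_{\tilde G}(q)=u$, and the colors of $\tilde G$ are at most $d(q)$.

In case 1, apply Theorem 3(a) to $\tilde G$ with $D=\mathrm{Even}(d(q))$. It gives $\chi(F,E)\ge u$. By hypothesis, $\chi(F^\sigma,E)\ge u$ for some $\sigma$. The same equivalence then gives $\chi_{\tilde G[F^\sigma]}(q)\ge u$.

In case 2, take any $\eta\in(0,u)$ and apply Theorem 3(b) with $D=\mathrm{Odd}(d(q))$ and threshold $u-\eta$. In the same way we obtain $\sigma$ with $\chi_{\tilde G[F^\sigma]}(q)>u-\eta$.

In both cases $\chi_{\tilde G[F^\sigma]}(q)\ge u-\eta$, where $\eta=0$ in case 1. We now return to $G$. Write $\chi_{G[F^\sigma]}(q)=u-t$. Choose $\gamma\in(0,1]$ such that every value of $G$ other than $u$ is at distance at least $\gamma$ from $u$. By (1) and Lemma 9 with $M=1$,
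$$\chi_{G[F^\sigma]}(s)\ge\chi_G(s)-t+t\,|\chi_G(s)-u|.$$
So every state loses at most $t$, and states of value different from $u$ lose at most $(1-\gamma)t$.

In $G[F^\sigma]$, make the latter states stopping, with their values in that game. By (F2), $q$ still has value $u-t$. The resulting game differs from $\tilde G[F^\sigma]$ only in stopping payoffs, by at most $(1-\gamma)t$. Hence
$$u-t\ge u-\eta-(1-\gamma)t,$$
which gives $t\le\eta/\gamma$. The loss is therefore zero in case 1, and arbitrarily small in case 2.

Now freeze the states of $S$ one after another. In case 1 the values, and hence the numbers $d(q)$, never change. In case 2, keep the total loss below $\varepsilon$ and below the least distance between distinct values of $G$. States with distinct values in $G$ then keep distinct values. So no $d(q)$ increases, and the hypothesis persists. Once all states are frozen, Player A has a single strategy, which is positional in $G$.

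For the converse, take an environment witnessing that $F$ is outside the class. Its loop colors can be taken in $[c,\mathrm{Even}(d)-1]$, resp. $[c,\mathrm{Odd}(d)-1]$, and both intervals lie in $[c,d]$. Its local game, with $q_0$ colored $c$, is the required game. ∎

## C Proof of Proposition 6

**Item 1.** Without loops, the local game is a matrix game, so every game form is in $\mathsf{PM}_0$. The environments that define $\mathsf{aPM}_{n+1}$ have colors in $[D'-n,D']$ with $D'$ even. If $F\in\mathsf{PM}_n$, Theorem 5(1) gives a positional optimal strategy in their local games.

For items 2 and 3, fix an environment $E$ and $u\in(0,1]$. Say that a game form $F'$ *wins* if $\chi(F',E)\ge u$. By Lemma 10, for any finite family of game forms there is one vector $\Delta$ such that each of them wins exactly when $\mathrm{val}_{F'}(\Delta)\rhd_00$. Consequently:

- adding a constant row acts on winning as a disjunction, and adding a constant column as a conjunction;
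- a one-row game form wins exactly when all its cells win;
- a mixture of winning lotteries wins, and a mixture of losing lotteries loses;
- in a winning game form, every column contains a winning cell.

If a lottery gives positive probability to some exit, its value is the conditional mean of its exits. Otherwise its value is determined by the parity of its largest loop color.

**Item 2.** Take outcomes $y_0,\dots,y_n,z$ and the lotteries $\ell_0=y_0$ and $\ell_i=\frac12(y_{i-1}+y_i)$ for $1\le i\le n$. Start with $H(y_{n-1},y_n,z)$. Add a constant column $\ell_i$ for each $i$ with $n-i$ even. Then add a constant row $\ell_i$ for each $i$ with $n-i$ odd. Call the result $K_n$.

*$K_n\notin\mathsf{aPM}_{n+1}$.* Make $y_i$ a loop of color $n+i$, and $z$ an exit of value 0. The added columns have value 1. The block $H$ is the game of the introduction, so it has value 1 too. Thus $\chi(K_n,E)=1$.

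If $\sigma$ uses the second row of $H$, the second column leads to $z$ almost surely. Otherwise, the first column yields only loops, whose largest color is odd. Every $\sigma$ therefore has value 0.

*$K_n\in\mathsf{PM}_{n-1}$.* Let $E$ use at most $n-1$ loop colors, and let $u=\chi(K_n,E)>0$. If an added row wins, play it. Otherwise $H$ wins, and $\ell_i$ wins exactly when $n-i$ is even. By induction on $i$, the same holds for $y_i$. In particular, $\ell_i$ and $y_{i-1}$ never have the same value.

Suppose that $y_n$ is not an exit of value greater than $u$. As it wins, it is a loop or an exit of value $u$. Then $y_{n-1}$ is a loop, since a losing exit would make $\ell_n$ lose. If $y_i$ is a loop and $i\ge1$, then $y_{i-1}$ is a loop of smaller color, since otherwise $\ell_i$ and $y_{i-1}$ would have the same value. So $y_{n-1},\dots,y_0$ have $n$ distinct colors, a contradiction.

Hence $y_n$ is an exit of value greater than $u$. If $y_{n-1}$ and $z$ are exits too, play optimally in the matrix game $H$. Otherwise, one row of $H$ consists of $y_n$ and a loop. Play it with probability $1-p$, and the other row of $H$ with a small probability $p>0$. In both cases the two columns of $H$ win. The added columns win too, so $K_n^\sigma$ wins.

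**Item 3.** We use the example that separates aBM from RM in [4], written with lotteries. Let $K$ be $H(x,\ell,\ell')$ with an added constant row $y$, where $\ell=\frac12y+\frac12z$ and $\ell'=\frac34y+\frac14z$.

Make $y$ and $z$ exits of values 0 and 1, and $x$ a loop of color 1. Playing the second row with small positive probability, and the first row otherwise, guarantees almost $1/2$. To guarantee $1/2$ against the second column, Player A must play the first row surely. She then loses against the first column. So $K\notin\mathsf{PM}_1$.

Now let $E$ be arbitrary and $u=\chi(K,E)>0$. If $y$ wins, play the added row. Otherwise $H$ wins, so $\ell$ or $\ell'$ wins, and hence $z$ wins.

If $y$ and $z$ are not both exits, then $\ell$ and $\ell'$ have the same value, and the second row wins. If both are exits, then $z$ has the larger value, so $\ell$ wins. In that case, either $x$ is an exit and we have a matrix game, or $x$ is a loop. In the latter case, playing the first two rows with probabilities $1-p$ and $p>0$ guarantees $(1-p)u$. So $K$ is in every $\mathsf{aPM}_n$.

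**Item 4.** For a given $n$, there are finitely many ways to choose the loops and their colors, once $D$ is fixed. In a local game, $g_o(x)$ is an exit value or a coordinate of $x$. Lemma 10 thus expresses $\chi(F,E)\ge u$ and $\chi(F^\sigma,E)\ge u$ by first-order formulas over the reals, in $u$, $\sigma$ and the exit values. Membership in $\mathsf{PM}_n$ or $\mathsf{aPM}_n$ is then a first-order sentence, and is decidable by Tarski's theorem.

Finally, the loop colors of any environment can be mapped into an interval of $|O|$ integers by a non-decreasing, parity-preserving map. This does not change any payoff. So it suffices to test $n=|O|+1$ for the intersections. ∎

## D Proof of Theorem 7

**Sufficiency.** Take the product of the arena with an automaton attaining $n(W)$, resp. $m(W)$. The product is a parity game with the same game forms, and Theorem 5 applies to it. A positional strategy in the product is a finite-memory strategy in the arena.

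In the exceptional case where $W$ is closed, use a safety automaton. Make the product states over its rejecting sink stopping with payoff 0, and give color 0 to the others. The statement on Rabin objectives follows from Lemma 1.

**Necessity.** We use the flower lemma [16, 19] in the following form. *Let $1\le n\le D$, and suppose that no automaton with colors in $[D-n+1,D]$ recognizes $W$. Then an automaton for $W$ has a reachable state $p$ and non-empty words $w_{D-n},\dots,w_{D-1}$ looping on $p$, such that the largest color on the loop $w_k$ increases with $k$ and has the parity of $k$.*

Let $n=n(W)$ with $D$ even, resp. $n=m(W)$ with $D$ odd. Let $E$, with loop colors in $[D-n,D-1]$, witness that $F$ is outside the class. By Proposition 6(1), $n\ge1$ in the first case and $n\ge2$ in the second.

Minimality of $n$ yields a flower. We also need one accepted and one rejected ultimately periodic word from $p$. If $n\ge2$, the loops provide them. If $n=1$, then $W$ is not closed, so some word outside $W$ has all its prefixes extendable to words of $W$. Take $p$ and a rejecting loop $w_{D-1}$ from the run on that word. The language accepted from $p$ is then non-empty, so it contains an ultimately periodic word.

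Let $w$ lead to $p$. Append $w_{D-n}$ to $w$ and to every $w_k$. All these words now end with the same letter, and each $w_k$ has length at least 2. Build a $W$-game as follows.

- An initial path spells $w$ and ends in a state $q_0$ carrying $F$.
- A loop of color $k$ becomes a path that spells $w_k$ and ends in $q_0$.
- An exit of value $\alpha$ leads with probability $\alpha$ to a lasso spelling the accepted word, and otherwise to one spelling the rejected word.

From the initial state, $W$ coincides with a parity objective on this arena: use color $k$ inside the path for $w_k$, color 1 on the rejected lasso, and color 0 elsewhere. This parity game is the local game of $(F,E)$ with some trivial steps inserted. By Lemma 1, a finite-memory strategy guarantees no more than $\chi(F^\sigma,E)$ for some $\sigma$. The choice of $E$ concludes the proof. ∎

## E Proof of Theorem 8

### E.1 Discounted values

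For $\lambda\in(0,1)$, the discounted value $v_\lambda$ equals the payoff at stopping states, and is the unique solution of
$$v_\lambda(s)=\lambda r(s)+(1-\lambda)\,\mathrm{val}_{F_s}(v_\lambda)$$
at the other states [17]. Here each outcome is valued by the average of $v_\lambda$ under its distribution. For small $\lambda$, $v_\lambda$ is a Puiseux series in $\lambda$ [1], and it converges to $\chi_G$ [15]. If Player A has no choices, then $v_\lambda=\chi_G+O(\lambda)$ [2].

Fix $q$. Let $g_o(y,\lambda)$ be the discounted value of outcome $o$ when $q$ is stopping with payoff $y$. Put
$$\Delta_o(y,\lambda)=\lambda r(q)+(1-\lambda)g_o(y,\lambda)-y.$$
Lowering $y$ by $t\ge0$ raises $\Delta_o$ by at least $\lambda t$. The discounted value of $q$ in $G[F]$ is the zero of $y\mapsto\mathrm{val}_F(\Delta(y,\lambda))$. Therefore:

- **(D1)** If $y<\chi_{G[F]}(q)$, there is $\kappa>0$ such that $\mathrm{val}_F(\Delta(y,\lambda))\ge\kappa\lambda$ for all small $\lambda$.
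- **(D2)** If $\mathrm{val}_F(\Delta(y,\lambda))\ge0$ for all small $\lambda$, then $\chi_{G[F]}(q)\ge y$.

As $\lambda\to0$, $\Delta_o(y,\lambda)$ tends to $\phi_o(y)$, and $\Delta_o(y,\lambda)/\lambda$ has a limit $\beta_o(y)\in[-\infty,+\infty]$. Moreover $\beta_o(y-t)\ge\beta_o(y)+t$ for $t\ge0$.

### E.2 Optimal strategies

We argue by induction on the number of states where Player A has more than one row. If there are none, there is nothing to prove. Let $q$ be such a state, with $F=F_q$ and $u=\chi_G(q)$. By (1) and the induction hypothesis, it suffices to find $\sigma$ with $\chi_{G[F^\sigma]}(q)\ge u$.

By induction, Player A has a positional optimal strategy in the game where $q$ is stopping with payoff $u$. Freezing it shows that $g_o(u,\lambda)\ge u+\phi_o(u)-O(\lambda)$. Thus, if $\phi_o(u)=0$, then $\beta_o(u)>-\infty$. For such $o$, put
$$\bar\beta_o=\lim_{t\downarrow0}\beta_o(u-t)\in(-\infty,+\infty].$$
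Then $\beta_o(u-t)\ge\bar\beta_o+t$ for $t>0$.

Call $o$ a *loop* if $\phi_o(u)=0$ and $\bar\beta_o$ is finite, and an *exit* otherwise. Define a game $G'$ with a state $q_0$ of reward $u$ that carries $F$. An exit stops with payoff $u+\phi_o(u)$. A loop returns to $q_0$ through a trivial state of reward $u+\bar\beta_o$. In $G'$,
$$\Delta'_o(u-t,\lambda)=\begin{cases}\phi_o(u)+t+O(\lambda)&\text{for an exit,}\\ \lambda(\bar\beta_o+2t)+O(\lambda^2)&\text{for a loop.}\end{cases}$$

Given $t>0$, choose $t'\in(0,t)$ with $\beta_o(u-t')<\bar\beta_o+2t$ for all loops. For exits, $\phi_o(u-t')\le\phi_o(u)+t'$. So $\Delta(u-t',\lambda)\le\Delta'(u-t,\lambda)$ for small $\lambda$. By (D1) and (D2), $\chi_{G'}(q_0)\ge u-t$. Hence $\chi_{G'}(q_0)\ge u$.

Since $F$ is safe in isolation, some $\sigma$ guarantees $u$ in $G'$. Fix a column $b$ and put $\pi=\varrho(\sigma,b)$. Letting Player B repeat $b$ shows that $\sum_o\pi(o)\phi_o(u)\ge0$. If $\pi$ is supported on loops, it also shows that $\sum_o\pi(o)\bar\beta_o\ge0$.

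Fix a small $t>0$. If the support of $\pi$ contains an outcome with $\phi_o(u)\ne0$, Lemma 9 gives $\sum_o\pi(o)\phi_o(u-t)>0$. Otherwise $\sum_o\pi(o)\beta_o(u-t)\ge t$, where the sum over the support is $+\infty$ if the support contains an exit.

In either case, $\sum_o\pi(o)\Delta_o(u-t,\lambda)>0$ for small $\lambda$. This holds for every column, so (D2) gives $\chi_{G[F^\sigma]}(q)\ge u-t$. Letting $t\to0$ proves item 1.

### E.3 Almost-optimal strategies

Let $F$ have at most three outcomes, and let it be carried by the only non-trivial state $q$ of $G$. Now call $o$ a *loop* if it leads back to $q$ almost surely, and an *exit* otherwise. For a loop, $\phi_o=0$ and $\beta_o$ is finite. For an exit, $\phi_o$ is affine with negative slope.

Fix $y<\chi_G(q)$. Choose $y'\in(y,\chi_G(q))$ with $\phi_o(y')\ne0$ for all exits. By (D2) and (1), it suffices to find $\sigma$ such that each column $\pi=\varrho(\sigma,b)$ satisfies one of the following:

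- (i) $\sum_o\pi(o)\phi_o(y)>0$;
- (ii) $\pi$ is supported on loops and $\sum_o\pi(o)\beta_o(y')>0$.

By (D1), for small $\lambda$ there is $\sigma_\lambda$ guaranteeing $\kappa\lambda$ in the matrix game $\Delta(y',\lambda)$. Let $\sigma_0$ be a limit point as $\lambda\to0$. Under $\sigma_0$, every column satisfies $\sum_o\pi(o)\phi_o(y')\ge0$. So it satisfies (i) whenever its support contains an exit. There are three cases.

*All exits have $\phi_o(y')>0$.* Columns of $F$ that contain no exit satisfy (ii) under $\sigma_0$. Take $\sigma$ with full support and close to $\sigma_0$. These columns still satisfy (ii), and the others satisfy (i).

*All exits have $\phi_o(y')<0$.* Under $\sigma_0$, every column is supported on loops. In the inequalities for $\sigma_\lambda$, drop the negative terms of the exits, divide by $\lambda$, and pass to the limit. This gives (ii) for $\sigma_0$.

*Both signs occur.* There is at most one loop. If there is none, or if it has $\beta_o(y')>0$, then $\sigma_0$ works. Otherwise, for small $\lambda$, the loop has $\Delta_o(y',\lambda)<\kappa\lambda$ and every exit has $\Delta_o(y',\lambda)<\phi_o(y)$. Under $\sigma_\lambda$, the exits must then make a positive total contribution in every column, which gives (i).

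So $F$ is almost-safe in isolation.

Finally, let $\top$ and $\bot$ be stopping states with payoffs 1 and 0. Let $s_1$ have reward 1 and carry $H(s_1,s_0,\top)$. Let $s_0$ have reward 0 and carry $H(s_0,s_1,\bot)$. Since $H$ is a symmetric matrix, the discounted equations are invariant under exchanging $s_0$ with $s_1$ and replacing $v$ by $1-v$. Hence $\chi(s_0)+\chi(s_1)=1$, and one of the two values is at least $1/2$.

Fix a positional strategy of Player A. At $s_1$, Player B plays the first column if she uses the second row there, and the second column otherwise. The play then reaches $s_0$ almost surely and never reaches $\top$.

At $s_0$, if she uses the second row, he plays the second column, and $\bot$ is reached almost surely. Otherwise he plays the first column, and the play stays in $s_0$ forever. In both cases the payoff is 0. ∎
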